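\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}

\title{Subtraction-free formulae for Weyl characters and Schur $Q$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Every irreducible character of a complex simple Lie algebra is shown to be computable
  by addition, multiplication and division alone, in a number of operations which is polynomial in
  the rank and logarithmic in the highest weight.
  The same is shown for Schur's $P$- and $Q$-polynomials.
  This extends the theorem of Fomin, Grigoriev and Koshevoy on Schur polynomials to all Lie types and to shifted shapes.
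  The proofs rest on bidiagonal factorizations for determinants of moments and on
  two exchange relations which tie the orthogonal and symplectic characters to Schur polynomials.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A {\em subtraction-free circuit} starts from some indeterminates and the constant $1$, and
forms at each step the sum, the product or the quotient of two rational functions already at hand.
Its {\em size} is the number of steps.
No cancellation occurs when such a circuit is run at positive arguments,
which makes the model a natural one in numerical analysis and in tropical geometry.

The Schur polynomial
\begin{align} \label{eq:Schur}
  s_{\lambda}(x_1,\dots,x_k)
  = \frac{\det_{1 \le i,j \le k} (x_j^{\lambda_i+k-i})}{\prod_{1 \le i < j \le k} (x_i-x_j)}
\end{align}
is the basic example.
The determinant is cheap but full of subtractions, whereas the sum over tableaux is subtraction-free but exponentially long.
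Demmel and Koev \cite{DK} study the accurate evaluation of \eqref{eq:Schur}, and
Koev \cite{Koev} develops subtraction-free algorithms for totally nonnegative matrices which apply to it.
Fomin, Grigoriev and Koshevoy \cite{FGK} obtain from cluster transformations
a subtraction-free circuit of size $O((k+\lambda_1)^3)$.
They also treat the skew, double and supersymmetric Schur polynomials, and they show that
a polynomial with a small ordinary circuit may have only exponentially large subtraction-free ones.
Fomin, Grigoriev, Nogneng and Schost \cite{FGNS} later reach the size $O(\log \lambda_1)$ for fixed $k$ without division,
with a constant which grows at least exponentially in $k$.

These results belong to type $A$.
Weyl's formula provides an analogue of \eqref{eq:Schur} for every simple Lie algebra, and
Schur's Pfaffian provides one for shifted shapes.
The polynomials so defined again have nonnegative coefficients.
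{\em Can all of them be computed efficiently without subtraction?}
We prove that they can.
The irreducible character with highest weight $\lambda$ of a simple Lie algebra of rank $k$
has a subtraction-free circuit of size
\begin{align} \label{eq:MainBound}
  O\bigl( k^5 \log(k+|\lambda|+1) \bigr)
\end{align}
with an absolute implied constant (Theorem \ref{thm:All}), and
so have the polynomials $P_{\lambda}$ and $Q_{\lambda}$ in $k$ variables (Theorem \ref{thm:Q}).
The size \eqref{eq:MainBound} is polynomial in the number of bits needed to write down the coordinates of $\lambda$.

Where a character counts the matchings of a planar bipartite graph,
local moves in the manner of Propp \cite{Propp} offer another approach,
but the graph has size at least linear in $\lambda_1$.
For the general irreducible character of type $D$, and for $Q_{\lambda}$,
we know of no published subtraction-free bound that is polynomial even in $k+\lambda_1$.
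The difficulty in type $D$ is that the character is a sum of two ratios of determinants, one of which changes sign.
We overcome it by a relation with positive terms (Proposition \ref{prop:Exchange})
that descends from a {\em larger} highest weight, at which the character factors completely.
Our circuits use division, and we do not resolve the question, raised in \cite{FGK},
whether Schur polynomials have circuits of polynomial size without it.

Section \ref{sec:Bidiag} collects the operations on bidiagonal matrices that we need, and
Section \ref{sec:Moments} uses them to evaluate determinants of moments.
Section \ref{sec:Q} treats the $Q$-polynomials.
The exchange relations are established in Section \ref{sec:Exchange} and
applied to the classical types in Section \ref{sec:Classical}.
The exceptional types occupy Section \ref{sec:Exceptional}.
Appendix \ref{sec:App} contains the proof of Lemma \ref{lem:Normal}.

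\section{Circuits and bidiagonal matrices}
\label{sec:Bidiag}

Let $\mathbb{S}$ be the set of rational functions that have a subtraction-free circuit.
Its elements are positive at positive arguments, so $0 \notin \mathbb{S}$.
Matrix entries will be taken from $\mathbb{S}_0 = \mathbb{S} \cup \{0\}$.
The positions of the zeros are always known while a circuit is being built, and
an operation involving a zero is simply omitted.
By {\em operations} we mean additions, multiplications and divisions.

The following device is standard, cf.~\cite{FGK}.

\begin{lem} \label{lem:Initial}
  Suppose that $f(x,\varepsilon)$ has a subtraction-free circuit of size $s$, that it is a polynomial in $\varepsilon$,
  and that $f(x,0) \neq 0$.
  Then $f(x,0)$ has a subtraction-free circuit of size at most $s$.
\end{lem}

\begin{proof}
  Replace each function in the circuit by the lowest coefficient of its Laurent expansion in $\varepsilon$.
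  The input $\varepsilon$ becomes $1$, and products and quotients are respected.
  The lowest coefficient of a sum is that of one summand if the two orders differ.
  Otherwise it is the sum of the two lowest coefficients, which lie in $\mathbb{S}$ by induction and cannot cancel.
\end{proof}

For $a \in \mathbb{S}_0^{n-1}$ let $B(a)$ be the $n \times n$ upper bidiagonal matrix with
ones on the diagonal and $a_1,\dots,a_{n-1}$ above it.
We say that $B(a)$ has {\em level} $m$ if $a_i = 0$ for all $i < m$.
A {\em normal form} of a matrix $H$ is a factorization
\begin{align} \label{eq:Normal}
  H = B_1 B_2 \cdots B_{n-1} D
\end{align}
in which $B_m$ is such a bidiagonal matrix of level $m$ and $D$ is diagonal with diagonal entries in $\mathbb{S}$.
To compute a normal form means to compute the entries of its factors.

\begin{lem} \label{lem:Normal}
  Let normal forms of $n \times n$ matrices $H$ and $H'$ be given, together with $a \in \mathbb{S}_0^{n-1}$.
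  One can compute
  \begin{enumerate}
  \item[(i)] a normal form of $B(a) H$ in $O(n^2)$ operations;
  \item[(ii)] a normal form of $H H'$ in $O(n^3)$ operations;
  \item[(iii)] the leading principal minors of $H H'^{\top}$ in $O(n^3)$ operations.
  \end{enumerate}
\end{lem}

Lemma \ref{lem:Normal} is not new in substance.
Its elementary steps are forms of the discrete Toda equation, or of Rutishauser's qd algorithm \cite{FP,NY},
and algorithms of this kind are given by Koev \cite{Koev}.
We include a proof in Appendix \ref{sec:App} for the exact form used here.

\section{Determinants of moments}
\label{sec:Moments}

Let $T$ and $W$ be $d \times d$ matrices given in normal form.
Let $v_a$ be the first row of $T^a$, and define the {\em moments}
\begin{align} \label{eq:Moments}
  g_{a,b} = v_a W v_b^{\top}, \qquad a,b \in \mathbb{Z}_{\ge 0}.
\end{align}

\begin{prop} \label{prop:Moments}
  Let $1 \le r \le d$ and $M \ge 2$.
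  Let $a_1 < \cdots < a_r$ and $b_1 < \cdots < b_r$ be integers in $[0,M]$.
  If the determinant $\det_{1 \le i,j \le r} (g_{a_i,b_j})$ is not zero,
  it can be computed in $O(d^4 \log M)$ operations.
\end{prop}

\begin{proof}
  We work with matrices of order $n = r+d \le 2d$, divided into blocks of orders $r$ and $d$.
  Put $\hat{T} = I_r \oplus T$ and
  \begin{align}
    J = B(\underbrace{1,\dots,1}_{r},0,\dots,0) = \begin{pmatrix} J_0 & E \\ 0 & I_d \end{pmatrix}.
  \end{align}
  The only nonzero entry of $E$ is a $1$ in position $(r,1)$.
  Consider
  \begin{align}
    G = J \hat{T}^{a_r-a_{r-1}} \, J \hat{T}^{a_{r-1}-a_{r-2}} \cdots J \hat{T}^{a_2-a_1} \, J \hat{T}^{a_1}.
  \end{align}
  The upper right block of $G$ is $\sum_{j=1}^{r} J_0^{r-j} E T^{a_j}$, and the $i$-th row of this block is
  \begin{align} \label{eq:Rows}
    \sum_{j=1}^{i} \binom{r-j}{r-i} v_{a_j}.
  \end{align}
  The rows \eqref{eq:Rows} thus arise from $v_{a_1},\dots,v_{a_r}$ by a unitriangular transformation.

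  Define $G'$ in the same way from $b_1,\dots,b_r$, and let $Z = \varepsilon I_r \oplus W$ with a new indeterminate $\varepsilon$.
  The leading principal minor of order $r$ of $G Z G'^{\top}$ is a polynomial in $\varepsilon$.
  By \eqref{eq:Rows} its constant term is $\det (g_{a_i,b_j})$.

  Normal forms of $J$, $\hat{T}$ and $Z$ are at hand.
  Repeated squaring and Lemma \ref{lem:Normal} (ii) give
  a normal form of each of the $2r$ powers of $\hat{T}$ in $O(n^3 \log M)$ operations.
  We therefore obtain normal forms of $GZ$ and $G'$ in $O(d^4 \log M)$ operations.
  Lemma \ref{lem:Normal} (iii) gives the minor, and Lemma \ref{lem:Initial} gives its constant term.
\end{proof}

For a set $A = \{a_1 < \cdots < a_d\}$ of nonnegative integers write
\begin{align} \label{eq:SchurSet}
  s[A](y_1,\dots,y_d) = \frac{\det_{1 \le i,j \le d} (y_j^{a_i})}{\prod_{1 \le i < j \le d} (y_j-y_i)}.
\end{align}
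This is the Schur polynomial of the partition with parts $a_i-i+1$.

\begin{cor} \label{cor:Schur}
  If $a_d \le M$ and $M \ge 2$, then $s[A]$ has a subtraction-free circuit of size $O(d^4 \log M)$.
\end{cor}

\begin{proof}
  Take $W = I_d$ and $T = B(y_2^{-1},\dots,y_d^{-1}) \diag(y_1,\dots,y_d)$, which has ones on its superdiagonal.
  The $j$-th entry of $v_a$ is the complete symmetric polynomial $h_{a-j+1}(y_1,\dots,y_j)$,
  that is, the divided difference of $y^a$ at $y_1,\dots,y_j$.
  Hence the matrix with rows $v_{a_1},\dots,v_{a_d}$ has determinant $s[A]$,
  and the one with rows $v_0,\dots,v_{d-1}$ has determinant $1$.
  Apply Proposition \ref{prop:Moments} with $r = d$ and $b_j = j-1$.
\end{proof}

\section{Schur $Q$-polynomials}
\label{sec:Q}

We recall Schur's definition, see \cite[Section III.8]{Macdonald}.
Put
\begin{align}
  F_j(z) = \prod_{i=1}^{j} \frac{1+x_i z}{1-x_i z}, \qquad 0 \le j \le k,
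\end{align}
and define $q_a$ and $Q_{(b,a)}$ by
\begin{align} \label{eq:TwoRows}
  \sum_{a \ge 0} q_a z^a = F_k(z), \qquad
  \sum_{a,b \ge 0} Q_{(b,a)} w^b z^a = \frac{w-z}{w+z} \bigl( F_k(z) F_k(w) - 1 \bigr).
\end{align}
Thus $Q_{(b,a)} = -Q_{(a,b)}$, and $Q_{(b,0)} = q_b$ for $b \ge 1$.
For a strict partition $\lambda$ with $r$ positive parts,
\begin{align} \label{eq:QPf}
  Q_{\lambda} = \Pf \bigl( Q_{(\lambda_i,\lambda_j)} \bigr), \qquad P_{\lambda} = 2^{-r} Q_{\lambda},
\end{align}
where a zero part is appended when $r$ is odd, and $Q_{\emptyset} = 1$.
The polynomial $Q_{\lambda}(x_1,\dots,x_k)$ is nonzero exactly when $r \le k$.

Let $U$ be the upper triangular matrix, indexed by $0,1,\dots,k$, with ones on the diagonal and twos everywhere above it.
In this section the moments \eqref{eq:Moments} are those of
\begin{align} \label{eq:QData}
  T = U \diag(x_0,x_1,\dots,x_k), \qquad W = U,
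\end{align}
where $x_0$ is an auxiliary indeterminate.
The matrix $T$ is a transfer matrix for the lattice paths by which Stembridge \cite{Stembridge} describes shifted tableaux.

\begin{lem} \label{lem:QMoments}
  At $x_0 = 0$ we have $g_{a,b} = q_a q_b + Q_{(b,a)}$ for all $a \ge 0$ and $b \ge 1$.
\end{lem}

\begin{proof}
  Write $\sum_{a \ge 0} v_a z^a = (V_0(z),\dots,V_k(z))$.
  The recurrence $v_{a+1} = v_a T$ gives $V_0 = 1$ and
  $V_j = x_j z (2 V_0 + \cdots + 2 V_{j-1} + V_j)$ for $j \ge 1$.
  By induction $V_0 + \cdots + V_j = F_j$, so that
  \begin{align}
    V_j(z) = \frac{2 x_j z F_{j-1}(z)}{1-x_j z}, \qquad
    \sum_{i=0}^{k} V_i(z) U_{i,j} = \frac{2 F_{j-1}(z)}{1-x_j z}
  \end{align}
  for $j \ge 1$.
  Consequently
  \begin{align}
    \sum_{a \ge 0,\, b \ge 1} g_{a,b} z^a w^b
    &= \sum_{j=1}^{k} \frac{4 x_j w F_{j-1}(z) F_{j-1}(w)}{(1-x_j z)(1-x_j w)} \notag \\
    &= \frac{2w}{w+z} \sum_{j=1}^{k} \bigl( F_j(z) F_j(w) - F_{j-1}(z) F_{j-1}(w) \bigr) \notag \\
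    &= \left( 1 + \frac{w-z}{w+z} \right) \bigl( F_k(z) F_k(w) - 1 \bigr).
  \end{align}
  Comparison with \eqref{eq:TwoRows} finishes the proof.
\end{proof}

It is known that the square of $Q_{\lambda}$ is, up to a power of $2$, a supersymmetric Schur polynomial \cite{You,JP}.
A circuit cannot take a square root, so we use a variant for the product of two different $Q$-polynomials.

\begin{prop} \label{prop:QProduct}
  Let $a_1 < \cdots < a_r$ be the positive parts of a nonempty strict partition $\lambda$, and
  let $\lambda^{-}$ be obtained from $\lambda$ by deleting $a_1$.
  Put $(a'_1,\dots,a'_r) = (0,a_2,\dots,a_r)$.
  At $x_0 = 0$,
  \begin{align} \label{eq:QProduct}
    \det_{1 \le i,j \le r} (g_{a'_i,a_j}) = 2 Q_{\lambda} Q_{\lambda^{-}}.
  \end{align}
\end{prop}

\begin{proof}
  Let $a_0 = 0$ and let $R$ be the skew-symmetric matrix $(Q_{(a_j,a_i)})_{0 \le i,j \le r}$.
  By Lemma \ref{lem:QMoments} the first row of the determinant is $(2 q_{a_j})_j = (2 R_{0,j})_j$.
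  Subtracting multiples of it from the other rows removes the terms $q_{a_i} q_{a_j}$.
  The determinant is therefore twice the minor of $R$ with rows $\{0\} \cup I$ and columns $\{1\} \cup I$,
  where $I = \{2,\dots,r\}$.

  Cayley's identity for bordered skew-symmetric determinants, see \cite{Knuth}, states that this minor equals
  \begin{align}
    \begin{cases}
      \Pf R_{\{0,1\} \cup I} \cdot \Pf R_{I} & \text{if $|I|$ is even,} \\
      \Pf R_{\{1\} \cup I} \cdot \Pf R_{\{0\} \cup I} & \text{if $|I|$ is odd,}
    \end{cases}
  \end{align}
  where the subscripts denote principal submatrices.
  A Pfaffian is unchanged when the matrix is transposed and the order of its indices is reversed at the same time.
  In both cases the two factors are thus $Q_{\lambda}$ and $Q_{\lambda^{-}}$ by \eqref{eq:QPf}.
\end{proof}

\begin{thm} \label{thm:Q}
  Let $\lambda$ be a nonempty strict partition with at most $k$ parts.
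  Then $Q_{\lambda}(x_1,\dots,x_k)$ and $P_{\lambda}(x_1,\dots,x_k)$ have
  subtraction-free circuits of size $O(k^5 \log(\lambda_1+1))$.
\end{thm}

\begin{proof}
  The upper triangular matrix filled with ones is $B(e_1) \cdots B(e_k)$, where $e_1,\dots,e_k$ are the unit vectors.
  Multiplying it by $B(1,\dots,1)$ gives $U$.
  Lemma \ref{lem:Normal} (i) thus provides normal forms of the matrices \eqref{eq:QData} in $O(k^3)$ operations.

  The right-hand side of \eqref{eq:QProduct} is not zero.
  By Proposition \ref{prop:Moments}, followed by Lemma \ref{lem:Initial} with $\varepsilon = x_0$,
  it can be computed in $O(k^4 \log(\lambda_1+1))$ operations.
  Division by $2 Q_{\lambda^{-}}$ then gives $Q_{\lambda}$.
  At most $k$ such steps lead from $Q_{\emptyset} = 1$ to $Q_{\lambda}$, and $P_{\lambda}$ follows from \eqref{eq:QPf}.
\end{proof}

\section{Exchange relations for classical characters}
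\label{sec:Exchange}

To accommodate spin representations we write $x_j = t_j^2$, and $x_j^a$ means $t_j^{2a}$.
A finite set of nonnegative numbers is {\em admissible} if it is contained in $\mathbb{Z}$ or in $\mathbb{Z}+\frac12$.
For an admissible set $L = \{l_1 < \cdots < l_k\}$ let
\begin{align}
  C_L = \det_{1 \le i,j \le k} (x_j^{l_i} + x_j^{-l_i}), \qquad
  S_L = \det_{1 \le i,j \le k} (x_j^{l_i} - x_j^{-l_i}).
\end{align}
We also put
\begin{align}
  \Pi_{\pm} = \prod_{j=1}^{k} (t_j \pm t_j^{-1}), \qquad
  \Delta = \prod_{1 \le i < j \le k} (x_j + x_j^{-1} - x_i - x_i^{-1}).
\end{align}
The quotient of $t^{2i-1} \pm t^{1-2i}$ by $t \pm t^{-1}$ is a monic polynomial of degree $i-1$ in $t^2+t^{-2}$.
For $L_0 = \{\frac12,\frac32,\dots,k-\frac12\}$ the Vandermonde determinant hence gives
\begin{align} \label{eq:Denominators}
  C_{L_0} = \Pi_{+} \Delta, \qquad S_{L_0} = \Pi_{-} \Delta.
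\end{align}
Define
\begin{align} \label{eq:SigmaTau}
  \sigma_L = \frac{S_L}{\Pi_{-} \Delta}, \qquad \tau^{\pm}_L = \frac{C_L \pm S_L}{2 \Delta}.
\end{align}
Note that $\sigma_L = 0$ when $0 \in L$.

In the usual coordinates $\lambda = (\lambda_1,\dots,\lambda_k)$ for a highest weight,
Weyl's formula \cite[Lecture 24]{FH} for the irreducible character $\chi_{\lambda}$ reads
\begin{subequations} \label{eq:Weyl}
  \begin{align}
    \chi_{\lambda} &= \sigma_L,         & L &= \{\lambda_i+k-i+\tfrac12\}, && \text{in type $B_k$;} \\
    \chi_{\lambda} &= \sigma_L/\Pi_{+}, & L &= \{\lambda_i+k-i+1\},        && \text{in type $C_k$;} \\
    \chi_{\lambda} &= \tau^{\pm}_L,     & L &= \{|\lambda_i|+k-i\},        && \text{in type $D_k$.}
  \end{align}
\end{subequations}
The sign in type $D_k$ is that of $\lambda_k$, and is immaterial if $\lambda_k = 0$.
At $t_1 = \cdots = t_k = 1$ the dimension formula gives
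\begin{align} \label{eq:Dimensions}
  \sigma_L = c_k \prod_{i=1}^{k} l_i \prod_{i<j} (l_j^2-l_i^2), \qquad
  \tau^{\pm}_L = c'_k \prod_{i<j} (l_j^2-l_i^2),
\end{align}
with positive constants $c_k$ and $c'_k$ which depend only on $k$.

We shall evaluate Schur polynomials at the lists
\begin{align}
  X = (x_1,x_1^{-1},\dots,x_k,x_k^{-1}), \qquad X' = (x_1,x_1^{-1},\dots,x_k,x_k^{-1},1).
\end{align}
For either list the quotient \eqref{eq:SchurSet} does not change when an element of $\frac12 \mathbb{Z}$ is added to all the exponents.
We may therefore allow $A$ to be any subset of $\mathbb{Z}$ or of $\mathbb{Z}+\frac12$ of the right cardinality,
and $s[A]$ remains a Schur polynomial in the entries of the list.
We write $\pm K$ for $K \cup (-K)$.

\begin{prop} \label{prop:Exchange}
  Let $K$ be a set of $k-1$ positive numbers, and let $0 \le l < m$ be numbers outside $K$ such that
  $K \cup \{l,m\}$ is admissible.
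  Put $L = K \cup \{l\}$ and $L' = K \cup \{m\}$.
  Then, for either choice of the upper index of $\tau$,
  \begin{align} \label{eq:ExchangeD}
    \tau^{\pm}_{L} \, \sigma_{L'} = \tau^{\pm}_{L'} \, \sigma_{L} + \Pi_{+} \, s[\pm K \cup \{l,m\}](X).
  \end{align}
  If $l > 0$, then also
  \begin{align} \label{eq:ExchangeB}
    \sigma_{L} \, s[\pm L' \cup \{l\}](X') = \sigma_{L'} \, s[\pm L \cup \{m\}](X').
  \end{align}
\end{prop}

Factorizations of Schur polynomials in reciprocal variables go back to Ciucu and Krattenthaler \cite{CK} and
are extended by Ayyer and Behrend \cite{AB}.
The relation \eqref{eq:ExchangeB} is a consequence of factorizations of that kind, and
the splitting into even and odd parts used below is familiar from this subject.

\begin{proof}
  In the determinant of \eqref{eq:SchurSet} replace the columns of $x_j$ and $x_j^{-1}$ by their sum and their difference,
  and collect the differences at the right.
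  The determinant is multiplied by a nonzero constant independent of $A$.
  The row of an exponent $a$ becomes $(\mathbf{c}_a,\mathbf{s}_a)$ with
  \begin{align}
    \mathbf{c}_a = (x_j^a + x_j^{-a})_{1 \le j \le k}, \qquad \mathbf{s}_a = (x_j^a - x_j^{-a})_{1 \le j \le k},
  \end{align}
  where for the list $X'$ an entry $1$ is appended to $\mathbf{c}_a$.
  If both $a$ and $-a$ occur, with $a > 0$, their rows may be replaced by $(\mathbf{c}_a,0)$ and $(0,\mathbf{s}_a)$
  after extracting a factor $\pm 2$.

  Consider first the list $X$.
  The $2k$ consecutive exponents $\pm L_0$ give the denominator of \eqref{eq:SchurSet}, which becomes $\pm 2^k C_{L_0} S_{L_0}$.
  For the exponents $\pm K \cup \{l,m\}$ there are $k-1$ pairs.
  Split each of the two remaining rows into its left and right parts.
  A term survives only if it takes one left part and one right part, and so the determinant becomes
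  $\pm 2^{k-1} (C_L S_{L'} - C_{L'} S_L)$.
  From \eqref{eq:Denominators} and \eqref{eq:SigmaTau} we obtain
  \begin{align} \label{eq:UpToSign}
    \tau^{\pm}_{L} \sigma_{L'} - \tau^{\pm}_{L'} \sigma_{L}
    = \frac{C_L S_{L'} - C_{L'} S_L}{2 \Pi_{-} \Delta^2}
    = \eta \, \Pi_{+} \, s[\pm K \cup \{l,m\}](X)
  \end{align}
  with a constant $\eta \in \{1,-1\}$.
  At $t_1 = \cdots = t_k = 1$ the left-hand side is a positive multiple of $m-l$ by \eqref{eq:Dimensions},
  and the Schur polynomial is positive.
  Hence $\eta = 1$, which proves \eqref{eq:ExchangeD}.

  Now let $l > 0$ and consider the list $X'$.
  Let $\tilde{C}$ be the determinant of order $k+1$ with rows $\mathbf{c}_a$, $a \in K \cup \{l,m\}$.
  For the exponents $\pm L \cup \{m\}$ the $k$ pairs already supply $k$ rows of the form $(0,\mathbf{s}_a)$.
  Only the left part of the row of $m$ contributes, and the determinant becomes $\pm 2^k \tilde{C} S_L$.
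  For the exponents $\pm L' \cup \{l\}$ it likewise becomes $\pm 2^k \tilde{C} S_{L'}$.
  This proves \eqref{eq:ExchangeB} up to a constant sign, and
  all four factors are positive at $t_1 = \cdots = t_k = 1$.
\end{proof}

For example, let $k = 2$, $K = \{\frac32\}$, $l = \frac12$ and $m = \frac52$.
Then $\tau^{\pm}_L$ is a half-spin character, and at $t_1 = t_2 = 1$
the relation \eqref{eq:ExchangeD} reads $2 \cdot 10 = 4 \cdot 1 + 4 \cdot 4$.

\section{Subtraction-free formulae for characters, I}
\label{sec:Classical}

The relation \eqref{eq:ExchangeD} yields $\tau^{\pm}_L$ from $\tau^{\pm}_{L'}$ without subtraction, but not conversely.
We thus need starting points with arbitrarily large highest weights.
They are supplied by the classical factorization of characters under dilation of $\lambda+\rho$,
familiar from the Steinberg character.
For a positive integer $N$ put
\begin{align}
  [N]_y = y^{N-1} + y^{N-3} + \cdots + y^{1-N}, \qquad
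  \Theta_N = \prod_{1 \le i < j \le k} [N]_{t_i t_j} [N]_{t_j/t_i}.
\end{align}
Let $E^{+}_N$ and $E^{-}_N$ be the sums of the monomials $t_1^{\pm N} \cdots t_k^{\pm N}$ with
an even and an odd number of minus signs, respectively.

\begin{lem} \label{lem:Start}
  For $N L_0 = \{N(j-\frac12) : 1 \le j \le k\}$ we have
  \begin{align} \label{eq:Start}
    \sigma_{N L_0} = \Theta_N \prod_{j=1}^{k} [N]_{t_j}, \qquad \tau^{\pm}_{N L_0} = \Theta_N E^{\pm}_N.
  \end{align}
  If $N \ge 2$, these can be computed in $O(k^2 \log N)$ operations.
\end{lem}

\begin{proof}
  The determinants $C_{N L_0}$ and $S_{N L_0}$ are obtained from \eqref{eq:Denominators} by the substitution $t_j \mapsto t_j^N$.
  Since
  \begin{align}
    x_j + x_j^{-1} - x_i - x_i^{-1} = \left( t_i t_j - \frac{1}{t_i t_j} \right) \left( \frac{t_j}{t_i} - \frac{t_i}{t_j} \right),
  \end{align}
  this substitution multiplies $\Delta$ by $\Theta_N$.
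  It multiplies $\Pi_{-}$ by $\prod_j [N]_{t_j}$ and turns $(\Pi_{+} \pm \Pi_{-})/2$ into $E^{\pm}_N$.
  That gives \eqref{eq:Start}.

  Each $[N]_y = s[\{0,N\}](y,y^{-1})$ costs $O(\log N)$ operations by Corollary \ref{cor:Schur}.
  The pair $(E^{+}_N,E^{-}_N)$ is obtained from $(1,0)$ by applying
  $(u,v) \mapsto (u t_j^N + v t_j^{-N}, \, u t_j^{-N} + v t_j^N)$ for $j = 1,\dots,k$,
  which costs $O(k \log N)$ operations.
\end{proof}

\begin{thm} \label{thm:Classical}
  Every irreducible character $\chi_{\lambda}$ of type $B_k$, $C_k$ or $D_k$, where $k \ge 2$, has
  a subtraction-free circuit in $t_1,\dots,t_k$ of size $O(k^5 \log(k+\lambda_1))$.
\end{thm}

\begin{proof}
  By \eqref{eq:Weyl} it suffices to compute $\sigma_L$ and $\tau^{\pm}_L$ for
  an admissible set $L = \{l_1 < \cdots < l_k\}$ with $l_k \le \lambda_1+k$.
  Put $N = 2 l_k + 2$.
  Then $L \cup N L_0$ is admissible, and every element of $N L_0$ exceeds every element of $L$.

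  Let $L^{(0)} = N L_0$.
  For $j = 1,\dots,k$ obtain $L^{(j)}$ from $L^{(j-1)}$ by replacing $m = N(j-\frac12)$ with $l = l_{k+1-j}$.
  Then $L^{(k)} = L$, and the number $0$ can enter only at the last step.
  Proposition \ref{prop:Exchange} therefore applies at every step, with $K = L^{(j-1)} \cap L^{(j)}$.
  It gives
  \begin{subequations} \label{eq:Recursion}
    \begin{align}
      \sigma_{L^{(j)}}
      &= \sigma_{L^{(j-1)}} \, \frac{s[\pm L^{(j)} \cup \{m\}](X')}{s[\pm L^{(j-1)} \cup \{l\}](X')},
      \label{eq:RecursionB} \\
      \tau^{\pm}_{L^{(j)}}
      &= \frac{\tau^{\pm}_{L^{(j-1)}} \, \sigma_{L^{(j)}} + \Pi_{+} \, s[\pm K \cup \{l,m\}](X)}{\sigma_{L^{(j-1)}}},
    \end{align}
  \end{subequations}
  except that \eqref{eq:RecursionB} is replaced by $\sigma_{L^{(j)}} = 0$ when $l = 0$.
  No denominator vanishes, because $0 \notin L^{(j-1)}$.

  Lemma \ref{lem:Start} supplies the initial values.
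  The recursion \eqref{eq:Recursion} calls for at most $3k$ Schur polynomials.
  Each has at most $2k+1$ variables, and its exponents lie in $[0,2kN]$ after a translation.
  By Corollary \ref{cor:Schur} each costs $O(k^4 \log(kN))$ operations, and $\log(kN) = O(\log(k+\lambda_1))$.
\end{proof}

\begin{rem*}
  The proof uses Corollary \ref{cor:Schur} only as a subroutine.
  Any faster subtraction-free algorithm for Schur polynomials improves Theorem \ref{thm:Classical} accordingly.
\end{rem*}

\section{Subtraction-free formulae for characters, II}
\label{sec:Exceptional}

Five Lie algebras remain, and for them only the dependence on $\lambda$ matters.
We now identify a dominant weight $\lambda$ with its vector of coordinates in the fundamental weights $\omega_1,\dots,\omega_k$,
and write $|\lambda|$ for the sum of these coordinates.
The characters are Laurent polynomials in $e^{\omega_1},\dots,e^{\omega_k}$.

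We use the string polytopes of Littelmann \cite{Littelmann} and of Berenstein and Zelevinsky \cite{BZ} in the following form.
Fix a simple Lie algebra with simple roots $\alpha_1,\dots,\alpha_k$, and
a reduced word $(i_1,\dots,i_p)$ for the longest element of its Weyl group.
There are integer matrices $\Gamma$ and $\Gamma'$, independent of $\lambda$, such that
\begin{align} \label{eq:String}
  \chi_{\lambda} = e^{\lambda} \sum_{\substack{u \in \mathbb{Z}_{\ge 0}^{p} \\ \Gamma u \le \Gamma' \lambda}}
  \; \prod_{j=1}^{p} e^{-u_j \alpha_{i_j}}
\end{align}
for every dominant integral weight $\lambda$.

The next proposition is the analogue, for a fixed Lie algebra, of the bound of \cite{FGNS} for a fixed number of variables.

\begin{prop} \label{prop:Fixed}
  For a fixed simple Lie algebra, $\chi_{\lambda}$ has
  a subtraction-free circuit in $e^{\omega_1},\dots,e^{\omega_k}$ of size $O(\log(|\lambda|+2))$.
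\end{prop}

\begin{proof}
  The monomial $e^{\lambda}$ is obtained by repeated squaring.
  After slack variables are introduced, the sum in \eqref{eq:String} takes the form
  \begin{align} \label{eq:Partition}
    \sum_{u \in \mathbb{Z}_{\ge 0}^{n},\ \Lambda u = c} y_1^{u_1} \cdots y_n^{u_n}, \qquad c = \Gamma' \lambda,
  \end{align}
  where the integer matrix $\Lambda$ and the Laurent monomials $y_1,\dots,y_n$ are fixed.
  The slack variables have $y_j = 1$.
  Every weight $\lambda - \sum_j u_j \alpha_{i_j}$ of the representation has size $O(|\lambda|)$.
  Hence all the coordinates of every $u$ in \eqref{eq:Partition} are less than $2^h$ for some $h = O(\log(|\lambda|+2))$.

  For $0 \le i \le h$ let
  \begin{align}
    Z_i(b) = \sum_{\substack{0 \le u_1,\dots,u_n < 2^{h-i} \\ \Lambda u = b}} \; \prod_{j=1}^{n} y_j^{2^i u_j},
  \end{align}
  which is zero unless $b$ is an integer vector.
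  Then \eqref{eq:Partition} equals $Z_0(c)$, while $Z_h(b)$ is $1$ for $b = 0$ and $0$ otherwise.
  Separating the lowest binary digits of the $u_j$ we find, for $i < h$,
  \begin{align} \label{eq:Digits}
    Z_i(b) = \sum_{\delta \in \{0,1\}^n} \left( \prod_{j=1}^{n} y_j^{2^i \delta_j} \right)
    Z_{i+1} \left( \frac{b - \Lambda \delta}{2} \right).
  \end{align}
  Let $\kappa = \max_{\delta} \| \Lambda \delta \|_{\infty}$.
  If $\| b - 2^{-i} c \|_{\infty} \le \kappa$, then every argument $b'$ on the right of \eqref{eq:Digits} satisfies
  $\| b' - 2^{-i-1} c \|_{\infty} \le \kappa$.
  So only a bounded number of the values $Z_i(b)$ are needed for each $i$.
  Each of them costs a bounded number of operations once the powers $y_j^{2^i}$ have been formed by squaring.
\end{proof}

We can now state the result for all types.
The inputs are the eigenvalues $x_1,\dots,x_{k+1}$ in type $A_k$,
the variables $t_1,\dots,t_k$ in types $B_k$, $C_k$ and $D_k$, and
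$e^{\omega_1},\dots,e^{\omega_k}$ in the exceptional types.

\begin{thm} \label{thm:All}
  There is an absolute constant $C$ such that,
  for every complex simple Lie algebra of rank $k$ and every dominant integral weight $\lambda$,
  the irreducible character $\chi_{\lambda}$ has a subtraction-free circuit of size at most
  \begin{align}
    C k^5 \log(k+|\lambda|+1).
  \end{align}
\end{thm}

\begin{proof}
  In the classical types the largest coordinate $\lambda_1$ used in \eqref{eq:Schur} and \eqref{eq:Weyl} is at most $|\lambda|$.
  Use Corollary \ref{cor:Schur} in type $A$, Theorem \ref{thm:Classical} in types $B$, $C$ and $D$, and
  Proposition \ref{prop:Fixed} for $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$.
\end{proof}

For a fixed Lie algebra the logarithm cannot be improved, even if subtraction is allowed.
One operation at most doubles the largest degree of a numerator or denominator in a circuit,
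whereas the degree of $\chi_{\lambda}$ as a rational function grows linearly with $|\lambda|$.
The same argument applies to Theorem \ref{thm:Q} for fixed $k$.

\appendix

\section{Proof of Lemma \ref{lem:Normal}}
\label{sec:App}

A diagonal matrix $D = \diag(D_1,\dots,D_n)$ with $D_i \in \mathbb{S}$ passes through a bidiagonal factor in $O(n)$ operations, because
\begin{align} \label{eq:PassD}
  D B(a) = B(a') D, \qquad a'_i = a_i D_i / D_{i+1}.
\end{align}
Two further moves are needed.

\begin{fact} \label{fact:UU}
  If $B(a)$ and $B(b)$ have level $m \le n-1$, one can compute in $O(n)$ operations
  matrices $B(a')$ of level $m$ and $B(b')$ of level $m+1$ such that $B(a) B(b) = B(a') B(b')$.
\end{fact}

\begin{proof}
  The required equations are $a'_i + b'_i = a_i + b_i$ and $a'_i b'_{i+1} = a_i b_{i+1}$.
  Put $a'_i = b'_i = 0$ for $i < m$, and start with $b'_m = 0$ and $\delta_m = b_m$.
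  For $i = m,\dots,n-1$ let
  \begin{align}
    a'_i = a_i + \delta_i, \qquad
    b'_{i+1} = \frac{a_i b_{i+1}}{a'_i}, \qquad
    \delta_{i+1} = \frac{\delta_i b_{i+1}}{a'_i},
  \end{align}
  omitting the last two assignments when $i = n-1$.
  If $a'_i = 0$, then $a_i = 0$, and we put instead $b'_{i+1} = 0$ and $\delta_{i+1} = b_{i+1}$.
  In all cases $b'_i + \delta_i = b_i$, and the equations follow.
\end{proof}

\begin{fact} \label{fact:UL}
  Given $B(a)$, $B(b)$ and $D$, one can compute in $O(n)$ operations matrices $B(a')$, $B(b')$ and $D'$ of the same kinds such that
  \begin{align} \label{eq:UL}
    B(a) \, D \, B(b)^{\top} = B(b')^{\top} D' \, B(a').
  \end{align}
\end{fact}

\begin{proof}
  Start with $\delta_1 = D_1$.
  For $i = 1,\dots,n-1$ let
  \begin{align}
    D'_i = \delta_i + a_i b_i D_{i+1}, \qquad
    (a'_i, \, b'_i, \, \delta_{i+1}) = \frac{D_{i+1}}{D'_i} (a_i, \, b_i, \, \delta_i),
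  \end{align}
  and put $D'_n = \delta_n$.
  All the $\delta_i$ and $D'_i$ lie in $\mathbb{S}$.
  Both sides of \eqref{eq:UL} are tridiagonal, and their off-diagonal entries agree by the choice of $a'_i$ and $b'_i$.
  Their diagonal entries agree because $\delta_{i+1} + a'_i b'_i D'_i = D_{i+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Normal}]
  Let $H = B_1 \cdots B_{n-1} D$ and $H' = B'_1 \cdots B'_{n-1} D'$ be the given normal forms.

  (i) Put $C_1 = B(a)$.
  For $m = 1,\dots,n-1$ use Fact \ref{fact:UU} to write $C_m B_m = \tilde{B}_m C_{m+1}$,
  with $\tilde{B}_m$ of level $m$ and $C_{m+1}$ of level $m+1$.
  The matrix $C_n$ is the identity, so $B(a) H = \tilde{B}_1 \cdots \tilde{B}_{n-1} D$.

  (ii) By \eqref{eq:PassD} a normal form of $D H'$ costs $O(n^2)$ operations.
  Multiply it on the left by $B_{n-1},\dots,B_1$ in turn, using (i).

  (iii) We have
  \begin{align}
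    H H'^{\top} = B_1 \cdots B_{n-1} \, (D D') \, B'^{\top}_{n-1} \cdots B'^{\top}_{1}.
  \end{align}
  By Fact \ref{fact:UL} and the transpose of \eqref{eq:PassD},
  a product of a diagonal matrix and one lower bidiagonal factor
  moves to the left through one upper factor in $O(n)$ operations.
  Move it through all $n-1$ upper factors, and then return the diagonal matrix to the right of them by \eqref{eq:PassD} and its transpose.
  Doing this for each of the $n-1$ lower factors takes $O(n^3)$ operations in all.
  It expresses $H H'^{\top}$ as the product of a lower unitriangular matrix, an upper unitriangular matrix and
  a diagonal matrix $D''$, in this order.
  The leading principal minor of order $r$ is then $D''_1 \cdots D''_r$.
\end{proof}

\end{document}
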